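\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Large solutions of gZK]{Scattering away from the axis for large
solutions of the 2D generalized Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behavior of large solutions of the initial
value problem
\begin{equation*}
\left\{
\begin{array}{l}
u_t+\partial_x\Delta u+u^ku_x=0,\qquad (x,y)\in\rr^2,\ \ t>0,\\
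u(x,y,0)=u_0(x,y).
\end{array}
\right.
\end{equation*}
For odd $k\geq3$, every global solution that is bounded in
$H^1(\rr^2)$ is shown to converge to a free wave in the region
$|y|\geq\ep t$, for each $\ep>0$, in the $H^s$-norm for each $s<1$. No
smallness, symmetry or spatial decay is assumed, and the convergence
holds as $t\to\infty$, not only along a sequence of times. Solitary
waves travel along the $x$-axis, so the axis cannot be included. Thus
the asymptotics predicted by the soliton resolution conjecture hold in
every direction other than that of the axis. For all $k\geq3$, a
bounded solution is shown to scatter in any moving half-plane in which
it does not concentrate.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long time behavior of solutions of
the initial value problem (IVP) for the two-dimensional generalized
Zakharov-Kuznetsov (gZK) equation,
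\begin{equation}\label{IVP}
\left\{
\begin{array}{l}
u_t+\partial_x\Delta u+u^ku_x=0,\qquad (x,y)\in\rr^2,\ \ t>0,\\
u(x,y,0)=u_0(x,y).
\end{array}
\right.
\end{equation}
Here $u$ is real and $k\geq2$ is an integer. The case $k=1$ goes back
to Zakharov and Kuznetsov \cite{ZK}, who derived it for ion-acoustic
waves in a plasma magnetized in the $x$-direction. Solutions that do
not depend on $y$ solve the generalized Korteweg-de Vries (gKdV)
equation.

The flow preserves the mass and the energy,
\begin{equation*}
I_1(u)=\int_{\rr^2}u^2\,dxdy,\qquad
I_2(u)=\int_{\rr^2}\Big\{|\nabla u|^2-\frac{2}{(k+1)(k+2)}u^{k+2}\Big\}\,dxdy,
\end{equation*}
and the critical Sobolev index is $s_c=1-2/k$. There are solitary waves
$c^{1/k}Q(\sqrt c(x-ct),\sqrt c\,y)$, $c>0$, where $Q$ is the positive
radial solution in $H^1(\rr^2)$ of
$$
-\Delta Q+Q-\frac{1}{k+1}Q^{k+1}=0.
$$
For $k\geq3$, the soliton resolution conjecture predicts that a
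solution which stays bounded in $H^1(\rr^2)$ decomposes, as
$t\to\infty$, into solitary waves and a solution of the linear
equation. Our aim is to prove this away from the $x$-axis when $k$ is
odd.

We first review what is known. Linares and Pastor \cite{LP} proved that
\eqref{IVP} is locally well-posed in $H^1(\rr^2)$, and below, for every
$k\geq2$. They also proved that small $H^1$ data give global bounded
solutions when $k\geq3$. Farah, Linares, and Pastor \cite{FLP} replaced
smallness by a condition expressed in terms of $Q$ (see Corollary
\ref{cor} below), and obtained scattering for small, suitably
integrable data. The local theory was lowered by Ribaud and Vento
\cite{RV}. Gr\"unrock \cite{Gr} reached the critical index for $k\geq3$,
with global solutions for small critical data.

Much less is known about the asymptotics of large solutions. For $k=1$,
C\^ote, Mu\~noz, Pilod, and Simpson \cite{CMPS} proved asymptotic
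stability of the solitary waves, a perturbative result. Also for $k=1$,
M\'endez, Mu\~noz, Poblete, and Pozo \cite{MMPP} showed that solutions
of any size decay along a sequence of times in certain slowly growing
regions. In one dimension, large data scattering is known for the
defocusing gKdV equation, both mass critical \cite{Do} and
supercritical \cite{FLPV}. Very recently it was proved for the focusing
mass critical equation below the mass of the ground state \cite{ZLL,A1},
and under suitable mass-energy conditions in the supercritical case
\cite{A2}. These one-dimensional results rest on comparing the centers
of mass and energy, following Tao \cite{Ta2}, and they concern regimes
without solitary waves. We know of no scattering result for arbitrary
bounded solutions of \eqref{IVP}.

We now state our results. Write $z=(x,y)$, and let $U(t)$ be the group
of the linear equation $u_t+\partial_x\Delta u=0$. By a \emph{bounded
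solution} we mean a solution $u\in C([0,\infty);H^1(\rr^2))$ of
\eqref{IVP}, in the sense of distributions, such that
\begin{equation}\label{bound}
\sup_{t\geq0}\|u(t)\|_{H^1}\leq B<\infty.
\end{equation}
The main result is the following.

\begin{theorem}\label{main}
Let $k\geq3$ be odd and let $u$ be a bounded solution of \eqref{IVP}.
There exist $u_+\in H^1(\rr^2)$ and $V=V(k,B)>0$ with the following
property. For $\ep>0$, set
$$
\Gamma_\ep(t)=\{(x,y):\ |x|\leq Vt,\ \ |y|\leq\ep t\}.
$$
Then, for every $\ep>0$ and $0\leq s<1$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\|u(t)-U(t)u_+\|_{H^s(\rr^2\setminus\Gamma_\ep(t))}=0,
\end{equation}
and
\begin{equation}\label{defect}
\lim_{t\to\infty}\int_{\Gamma_\ep(t)}|u(t)-U(t)u_+|^2\,dz=I_1(u_0)-I_1(u_+).
\end{equation}
Moreover, exactly one of the following holds:
\begin{itemize}
\item[(i)] $u(t)-U(t)u_+\to0$ in $H^s(\rr^2)$ for every $s<1$;
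\item[(ii)] there are $R'>0$ and points $z(t)=(x(t),y(t))$, with
$y(t)=o(t)$, such that
$$
\liminf_{t\to\infty}\int_{|z-z(t)|<R'}u(t)^2\,dz>0.
$$
\end{itemize}
\end{theorem}

The solitary waves show that \eqref{conv} cannot hold on the whole
plane. On the other hand, the group velocity of the linear equation is
parallel to the $x$-axis only on a null set of frequencies. Hence the
mass that a free wave eventually keeps in $\Gamma_\ep(t)$ tends to zero
with $\ep$. So \eqref{conv} describes all of the radiation, and it
determines $u_+$. Everything else is confined to a single segment of
velocities.

Theorem \ref{main} applies to the small solutions of \cite{LP}. More
generally, it is proved in \cite{FLP} that, for $k\geq3$, a datum
$u_0\in H^1(\rr^2)$ with $I_2(u_0)\geq0$ and
\begin{equation}\label{below}
I_2(u_0)^{s_c}I_1(u_0)^{1-s_c}<I_2(Q)^{s_c}I_1(Q)^{1-s_c},\qquad
\|\nabla u_0\|_{L^2}^{s_c}\|u_0\|_{L^2}^{1-s_c}
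<\|\nabla Q\|_{L^2}^{s_c}\|Q\|_{L^2}^{1-s_c}
\end{equation}
gives a global solution, and that the second inequality persists in
time. This yields a statement with hypotheses on the datum only.

\begin{corollary}\label{cor}
Let $k\geq3$ be odd. If $u_0\in H^1(\rr^2)$ satisfies $I_2(u_0)\geq0$
and \eqref{below}, then the conclusions of Theorem \ref{main} hold for
the solution of \eqref{IVP}.
\end{corollary}

Two steps in the proof of Theorem \ref{main} do not depend on the
parity of $k$ or on the sign of the nonlinearity, and we state them
separately. A \emph{limit solution} of $u$ is a limit, in
$C_{loc}(\rr;L^2_{loc}(\rr^2))$, of translates $u(t_n+t,z_n+z)$ with
$t_n\to\infty$ and $z_n\in\rr^2$. The first result says that limit
solutions do not radiate.

\begin{theorem}\label{weak}
Let $k\geq2$ and let $u$ be a bounded solution of \eqref{IVP}. Then
$U(-t)u(t)$ converges weakly in $H^1(\rr^2)$, as $t\to\infty$, to a
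function $u_+$. Every limit solution $v$ of $u$ satisfies
$U(-t)v(t)\rightharpoonup0$ in $H^1(\rr^2)$ as $t\to\pm\infty$.
\end{theorem}

The second says that concentration is the only obstruction to
scattering, even locally in the velocity.

\begin{theorem}\label{half}
Let $k\geq3$ and let $u$ be a bounded solution of \eqref{IVP}. Let
$e\in\rr^2$ be a unit vector, let $\sigma\in\rr$, and assume that
$\|u(t)\|_{L^4(e\cdot z>\sigma t)}\to0$. Then, for all
$\sigma'>\sigma$ and $0\leq s<1$,
$$
\lim_{t\to\infty}\|u(t)-U(t)u_+\|_{H^s(e\cdot z>\sigma't)}=0.
$$
\end{theorem}

Weak asymptotic states of bounded solutions were used by Tao
\cite{Ta1} for nonlinear Schr\"odinger equations in dimensions five and
higher; see also Soffer and Wu \cite{SW}. Those arguments benefit from
a linear decay that is integrable in time. Here the decay is at best
$1/t$, and the solution itself need not decay. We get around this by
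observing that, on each dyadic time interval, the points at which the
solution is large cover only a small set of velocities $z/t$. This
gives Theorem \ref{weak} with a power saving. That saving then makes
the nonlinear interactions in a half-plane free of concentration
summable in time. At this stage we also use Strichartz estimates on
frequency dependent time intervals, as in Koch and Tzvetkov \cite{KT}
and Kenig and Koenig \cite{KK}, and the splitting into incoming and
outgoing waves of Enss \cite{En}.

It remains to show that, for odd $k$, concentration cannot drift in the
$y$-direction. If it did, an ergodic argument would produce a limit
solution whose whole mass travels along an oblique line. Since
$u^{k+1}\geq0$, such a solution must leave a wake of long waves, which
Theorem \ref{weak} forbids. The idea that the sign of $u^{k+1}$
restricts localized solutions is due to Mu\~noz and Ponce \cite{MP},
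who applied it to standing breathers of gKdV. It is also used in
\cite{MMPP}.

Let us say plainly what is not proved. We do not show that the part of
the solution inside $\Gamma_\ep(t)$ is a sum of solitary waves, so the
full conjecture remains open. We do not reach $s=1$ in \eqref{conv}.
For even $k$ we obtain only Theorems \ref{weak} and \ref{half}.

The plan of the paper is the following. Section \ref{prelim} collects
linear estimates and two elementary facts about solutions. Theorems
\ref{weak} and \ref{half} are proved in Section \ref{general}. Section
\ref{odd} deals with odd $k$ and contains the proof of Theorem
\ref{main}.

\vskip.3cm

\noindent{\bf Notation.} We put $f(v)=v^{k+1}/(k+1)$, and
$\langle\cdot,\cdot\rangle$ is the real $L^2$ pairing. Implicit
constants depend only on $k$ and $B$, unless we say otherwise. For
$A\subset\rr^2$, $A^r$ is the open $r$-neighborhood of $A$, and
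$H^s(A)$ carries the restriction norm. The operators $P_N$,
$N=1,2,4,\dots$, form a smooth radial Littlewood-Paley decomposition,
with $P_1$ containing all the low frequencies. For an interval $I$,
$$
\|g\|_{L^q_IL^\infty(A)}=\Big(\int_I\|g(t)\|_{L^\infty(A)}^q\,dt\Big)^{1/q}.
$$
We use repeatedly that
\begin{equation}\label{interp}
\|a\|_{L^{10/3}}\leq\|a\|_{L^3}^{9/10}\|a\|_{L^\infty}^{1/10}.
\end{equation}

\section{Preliminary results}\label{prelim}

With $\zeta=(\xi,\eta)$, we have $U(t)=e^{it\omega(D)}$, where
$\omega(\zeta)=\xi(\xi^2+\eta^2)$. The group velocity is
$$
\bv(\zeta)=-\nabla\omega(\zeta)=-(3\xi^2+\eta^2,\,2\xi\eta).
$$
Following Gr\"unrock and Herr \cite{GH}, write $\xi=\xi_1+\xi_2$ and
$\eta=\sqrt3(\xi_1-\xi_2)$, so that $\omega=4(\xi_1^3+\xi_2^3)$. Fix a
smooth even function $\vartheta$ that vanishes on $[-1,1]$ and equals
$1$ outside $[-2,2]$. For $\alpha>0$, let $\Pi_\alpha$ be the
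multiplier with symbol $\vartheta(\xi_1/\alpha)\vartheta(\xi_2/\alpha)$.

\begin{lemma}{\bf(Dispersive estimates)}\label{ldisp}
We have
\begin{equation}\label{a1}
\|U(t)g\|_{L^\infty}\lesssim|t|^{-2/3}\|g\|_{L^1},\qquad
\|U(t)\Pi_\alpha g\|_{L^\infty}\lesssim(\alpha|t|)^{-1}\|g\|_{L^1},
\end{equation}
and, with $K_N(t)=N^2(1+N^3|t|)^{-5/6}$,
\begin{equation}\label{a2}
\|U(t)P_N\partial_xg\|_{L^\infty}\lesssim K_N(t)\|g\|_{W^{1,1}}.
\end{equation}
\end{lemma}
\begin{proof}
The kernel of the multiplier $e^{it\omega}a_1(\xi_1)a_2(\xi_2)$ is a
product of two one-dimensional oscillatory integrals. By van der
Corput's lemma, each is $O(|t|^{-1/3})$ when $a_j$ has bounded
variation, and $O((\alpha|t|)^{-1/2})$ if moreover $a_j=0$ on
$[-\alpha,\alpha]$. This gives \eqref{a1}. On an annulus
$|\zeta|\sim M$ we have, with $\alpha$ a small multiple of $M$,
$$
1=\vartheta(\xi_1/\alpha)+(1-\vartheta(\xi_1/\alpha))\vartheta(\xi_2/\alpha).
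$$
Hence $U(t)$, localized smoothly to this annulus, maps $L^1$ to
$L^\infty$ with norm $O(M^2(1+M^3|t|)^{-5/6})$. For $N\geq2$ we apply
this to $\partial_xg$. For $N=1$ we sum over dyadic $M\lesssim1$, the
derivative providing an extra factor $M$.
\end{proof}

Note that
\begin{equation}\label{a3}
\|K_N\|_{L^{4/3}}\sim N^{-1/4},\qquad\|K_N\|_{L^{10/7}}\sim N^{-1/10}.
\end{equation}
In particular, $K=\sum_NK_N$ belongs to $L^{4/3}(\rr)\cap L^{10/7}(\rr)$.

\begin{lemma}{\bf(Strichartz estimates)}\label{lstr}
We have
\begin{equation}\label{a4}
\|U(t)g\|_{L^3_tL^\infty_z}\lesssim\|g\|_{L^2},\qquad
\|U(t)g\|_{L^{10/3}_tL^\infty_z}\lesssim\|g\|_{H^1}.
\end{equation}
If $p\in C_c^\infty(\rr^2)$, then
\begin{equation}\label{a5}
\|\partial_xU(t)p(D)g\|_{L^{5/2}_tL^\infty_z}\leq C_p\|g\|_{L^2}.
\end{equation}
\end{lemma}
\begin{proof}
The first estimate (see also \cite{LP}) follows from \eqref{a1}, the
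$TT^*$ argument and fractional integration. For the second, apply
\eqref{interp} to each $U(t)P_Ng$. Its $L^3_tL^\infty_z$-norm is
$O(N^{-1}\|g\|_{H^1})$ and, by Bernstein's inequality, its supremum is
$O(\|g\|_{H^1})$. Finally, \eqref{a5} follows from $TT^*$, \eqref{a2}
and Young's inequality, since $(1+|t|)^{-5/6}\in L^{5/4}(\rr)$.
\end{proof}

\begin{lemma}{\bf(Nonstationary phase)}\label{lphase}
Let $p\in C_c^\infty(\rr^2)$, let $\kappa(t,z)$ be the convolution
kernel of $U(t)p(D)$, and put $d=\dist(z,t\,\bv(\supp p))$. For all
$\theta>0$ and $n\geq1$,
$$
|\kappa(t,z)|\leq C_{p,\theta,n}(1+d)^{-n}\qquad\text{whenever }d\geq\theta|t|.
$$
\end{lemma}
\begin{proof}
On $\supp p$, the gradient $z-t\bv(\zeta)$ of the phase has modulus at
least $d$, and the higher derivatives are $O(|t|)=O(d)$. Integrate by
parts $n$ times.
\end{proof}

We turn to the nonlinear equation. A \emph{$B$-solution} on an interval
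$I$ is a weakly continuous map $v:I\to H^1(\rr^2)$, with
$\|v(t)\|_{H^1}\leq B$, that solves
$v_t+\partial_x\Delta v+\partial_xf(v)=0$ in the sense of distributions.
By the Sobolev embedding, $f(v)$ is bounded in $L^1\cap L^2$. So $v$ is
uniformly Lipschitz in $H^{-2}$ and satisfies Duhamel's formula. By the
theorems of Rellich and Arzel\`a-Ascoli, any sequence of translates
$u(t_n+\cdot,z_n+\cdot)$ with $t_n\to\infty$ has a subsequence
converging to a limit solution, which is a $B$-solution on $\rr$. The
class of $B$-solutions is invariant under translations and under
$(t,x,y)\mapsto(-t,-x,y)$. For smooth test functions $\Phi$ that decay
in space,
\begin{equation}\label{pair}
\frac{d}{dt}\langle v,\Phi\rangle
=\langle v,\Phi_t+\partial_x\Delta\Phi\rangle+\langle f(v),\Phi_x\rangle.
\end{equation}
We measure concentration by
$$
m_v(t,z)=\Big(\int_{|z'-z|<1}v(t,z')^2\,dz'\Big)^{1/2}.
$$

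\begin{lemma}\label{lmass}
A $B$-solution conserves $I_1$. For every measurable $A\subset\rr^2$
and $r\geq1$,
\begin{equation}\label{a6}
\int_Av(t)^2\,dz\leq\int_{A^r}v(t')^2\,dz+C\,\frac{|t-t'|}{r}.
\end{equation}
\end{lemma}
\begin{proof}
For smooth $\psi$, bounded together with its derivatives,
$$
\frac{d}{dt}\int\psi v^2=-\int\psi_x(3v_x^2+v_y^2)-2\int\psi_yv_xv_y
+\int v^2\,\partial_x\Delta\psi+\frac{2}{k+2}\int\psi_xv^{k+2}.
$$
This is justified by mollifying $v$ in space, because only first
derivatives of $v$ occur and $\partial_xf(v)\in L^{3/2}$. Take $\psi=1$
for the first claim. For the second, take $0\leq\psi\leq1$ equal to $1$
on $A$, supported in $A^r$, with $|\partial^\beta\psi|\lesssim r^{-|\beta|}$.
\end{proof}

\begin{lemma}\label{lsmall}
For a $B$-solution $v$, a measurable set $A$ and $3\leq q<\infty$,
\begin{equation}\label{a7}
\int_A|v(t)|^q\,dz\leq C_q\sup_{z\in A}m_v(t,z).
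\end{equation}
If $k\geq3$, then $F_A(t):=\int_A|v|^k(|v|+|\nabla v|)\,dz$ satisfies
\begin{equation}\label{a8}
F_A(t)\lesssim\min\Big\{\|v(t)\|_{L^\infty(A)}^2,\ \sup_{z\in A}m_v(t,z)^{1/2}\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
Cover $A$ by unit discs $D_j$ with centers in $A$ and bounded overlap.
Since $q-1\geq2$,
$$
\int_{D_j}|v|^q\leq\|v\|_{L^2(D_j)}\|v\|_{L^{2q-2}(D_j)}^{q-1}
\leq C_q\|v\|_{L^2(D_j)}\|v\|_{H^1(D_j)}^2.
$$
Summing gives \eqref{a7}. Next, $F_A\lesssim\|v\|_{L^{2k}(A)}^k$. We
bound this by \eqref{a7}, and also by
$\|v\|_{L^\infty(A)}^2\|v\|_{L^{2k-4}}^{k-2}$, noting that $2k-4\geq2$.
\end{proof}

\section{Proofs of Theorems \ref{weak} and \ref{half}}\label{general}

We start with the estimate that replaces integrable decay. Put
$\|\phi\|_*=\|(1+|z|^2)\phi\|_{H^2}$.

\begin{lemma}\label{lcover}
Let $k\geq2$ and $1\leq S\leq S'\leq2S$. If $v$ is a $B$-solution on
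$[S,S']$ and $\phi$ is a real Schwartz function, then
$$
|\langle v(S'),U(S')\phi\rangle-\langle v(S),U(S)\phi\rangle|
\lesssim S^{-1/60}\|\phi\|_*.
$$
\end{lemma}
\begin{proof}
Assume $\|\phi\|_*=1$, and set
$$
\mu=S^{-1/10},\qquad\alpha=\mu^{1/3},\qquad\rho=\mu^4,\qquad\tau=\mu^5S=S^{1/2}.
$$

\emph{Step 1. The velocities at which $v$ is large.} Divide $[S,S']$
into $O(\mu^{-5})$ intervals $[t_i,t_{i+1}]$ of length at most $\tau$.
Suppose $m_v(t,z)^2\geq\mu$ with $t\in[t_i,t_{i+1}]$. By \eqref{a6},
$v(t_i)$ has mass at least $\mu/2$ in the disc of center $z$ and radius
$C\tau/\mu$. At most $2B^2/\mu$ such discs can be disjoint. So, for
each $i$, these points $z$ lie in $O(1/\mu)$ discs of radius
$2C\tau/\mu$. If also $|z/t|\leq2/\mu$, then $z/t$ is within
$O(\tau/(\mu S))=O(\rho)$ of $z/t_i$. Consider
$$
\mathcal G=\{z/t:\ t\in[S,S'],\ m_v(t,z)^2\geq\mu\}\cup\{w\in\rr^2:|w|\geq2/\mu\}.
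$$
We have shown that $\mathcal G^\rho$ is contained in the union of
$\{|w|\geq1/\mu\}$ and $O(\mu^{-6})$ discs of radius $O(\rho)$. These
discs have total area $O(\mu^2)$. Choose $0\leq\chi\leq1$ vanishing on
$\mathcal G$, equal to $1$ outside $\mathcal G^\rho$, with
$|\partial^\beta\chi|\lesssim\rho^{-|\beta|}$.

\emph{Step 2. The test function.} Put $\phi'=\Pi_\alpha\phi$,
$\Phi(t)=U(t)\phi'$ and $\Psi(t,z)=\chi(z/t)\Phi(t,z)$. The function
$\widehat\phi-\widehat{\phi'}$ lives on two strips of width $O(\alpha)$,
and $\|\widehat\phi\|_{H^1}\lesssim1$. Hence
$\|\phi-\phi'\|_{L^2}\lesssim\alpha^{1/2}$. Also
$\|z\phi'\|_{L^2}\lesssim\alpha^{-1}$ and, by \eqref{a1},
$$
\|\Phi(t)\|_{L^\infty}+\|\Phi_x(t)\|_{L^\infty}\lesssim(\alpha S)^{-1},\qquad t\in[S,S'].
$$
The identity
\begin{equation}\label{b1}
(z-t\bv(D))\Phi(t)=U(t)(z\phi')
\end{equation}
gives $\|z\Phi(t)\|_{L^2}\lesssim S$. By Step 1,
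$$
\|\Phi(t)-\Psi(t)\|_{L^2}\lesssim\mu S\|\Phi(t)\|_{L^\infty}
+\frac{\mu}{S}\|z\Phi(t)\|_{L^2}\lesssim\mu^{2/3}.
$$
Altogether,
\begin{equation}\label{b2}
\|U(t)\phi-\Psi(t)\|_{L^2}\lesssim\mu^{1/6},\qquad t\in[S,S'].
\end{equation}

\emph{Step 3. The variation of $\langle v,\Psi\rangle$.} In
$\Psi_t+\partial_x\Delta\Psi$, the terms with exactly one derivative on
$\chi$ add up to
$$
-t^{-2}(\nabla\chi)(z/t)\cdot(z-t\bv(D))\Phi.
$$
By \eqref{b1}, therefore,
$$
\|\Psi_t+\partial_x\Delta\Psi\|_{L^2}
\lesssim S^{-2}\rho^{-1}\alpha^{-1}+(S\rho)^{-2}+(S\rho)^{-3}\lesssim S^{-1}\mu^2.
$$
Since $S\rho\geq1$, we have $|\Psi_x|\lesssim(\alpha S)^{-1}$. On the
support of $\Psi(t)$ we have $m_v\leq\mu^{1/2}$, so \eqref{a7} yields
$$
|\langle f(v),\Psi_x\rangle|\lesssim(\alpha S)^{-1}\mu^{1/2}=S^{-1}\mu^{1/6}.
$$
Integrating \eqref{pair} and using \eqref{b2}, we obtain the bound
$O(\mu^{1/6})=O(S^{-1/60})$.
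\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Summing Lemma \ref{lcover} over dyadic intervals, we see that
$\langle u(t),U(t)\phi\rangle$ converges for each Schwartz function
$\phi$. With \eqref{bound}, this gives the weak limit $u_+$, and
$\|u_+\|_{H^1}\leq B$. The same summation, applied to
$u(t_0+\cdot,z_0+\cdot)$, gives
\begin{equation}\label{b3}
\big|\big\langle u(t_0+S)-U(t_0+S)u_+,\ U(S)\phi(\cdot-z_0)\big\rangle\big|
\lesssim S^{-1/60}\|\phi\|_*
\end{equation}
for all $t_0\geq0$, $z_0\in\rr^2$ and $S\geq1$. Reversing time, we also
get, for $1\leq S\leq t_0$,
\begin{equation}\label{b4}
\big|\big\langle u(t_0-S)-U(t_0-S)u_0,\ U(-S)\phi(\cdot-z_0)\big\rangle\big|
\lesssim S^{-1/60}\|\phi\|_*.
\end{equation}
Let $v$ be the limit of $u(t_n+\cdot,z_n+\cdot)$. For any $g\in L^2$,
\eqref{a1} and density show that
$\langle U(t_n)g,\phi(\cdot-z_n)\rangle\to0$. Taking
$(t_0,z_0)=(t_n,z_n)$ in \eqref{b3} and \eqref{b4} and letting
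$n\to\infty$, we find
$$
|\langle v(\pm S),U(\pm S)\phi\rangle|\lesssim S^{-1/60}\|\phi\|_*.
$$
Since $v$ is bounded in $H^1$, the theorem follows.
\end{proof}

From now on $k\geq3$. The next lemma gives a Strichartz bound, uniform
in the size of the region, wherever a solution does not concentrate.
The mass in the region need not be small.

\begin{lemma}\label{lbox}
There is $\delta_0=\delta_0(k,B)>0$ with the following property. Let
$r\geq1$, let $v$ be a $B$-solution on an interval $I$ with
$|I|\leq r$, and let $A\subset\rr^2$ be open. If $m_v\leq\delta_0$ on
$I\times A^r$, then
\begin{equation}\label{b5}
\|P_Nv\|_{L^3_IL^\infty(A)}\lesssim N^{-1/4}\qquad\text{for all }N.
\end{equation}
In particular, $\|v\|_{L^3_IL^\infty(A)}\lesssim1$.
\end{lemma}
\begin{proof}
Let $\mathcal S(r)$ be the supremum of
$N^{1/4}\|P_Nv\|_{L^3_IL^\infty(A)}$ over all $N$ and all $v,I,A$
satisfying the hypotheses at scale $r$. Take a cutoff $\chi$ equal to
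$1$ on $A^{r/4}$, supported in $A^{r/2}$, with
$|\partial^\beta\chi|\lesssim r^{-|\beta|}$. Then $w=\chi v$ solves
$$
w_t+\partial_x\Delta w=G-\partial_x(\chi f(v)),\qquad
G=[\partial_x\Delta,\chi]v+\chi_xf(v),
$$
with $\|G(t)\|_{H^{-1}}\lesssim1/r$ and
$\|\chi f(v)\|_{W^{1,1}}\lesssim F:=F_{A^{r/2}}$.

Divide $I$ into $N^2$ equal intervals $J$, and write Duhamel's formula
for $P_Nw$ on each of them. We have
$$
\sup_J\|P_Nw\|_{L^2}+\int_J\|P_NG\|_{L^2}\,dt
\lesssim\frac1N+\frac{r}{N^2}\cdot\frac Nr\lesssim\frac1N.
$$
By \eqref{a4}, the datum and the term $G$ contribute $O(1/N)$ to the
$L^3_JL^\infty_z$-norm. By \eqref{a2}, the remaining term is bounded
pointwise by $CK_N*(\mathbf 1_IF)$. Summing cubes over $J$, and using
\eqref{a3} and Young's inequality,
$$
\|P_Nw\|_{L^3_IL^\infty_z}\lesssim N^{-1/3}+N^{-1/4}\|F\|_{L^{12/7}(I)}.
$$
On $A$ we have $|P_N(v-w)|\lesssim N(Nr)^{-2}$, by the decay of the
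kernel of $P_N$. Therefore
\begin{equation}\label{b6}
N^{1/4}\|P_Nv\|_{L^3_IL^\infty(A)}\lesssim1+\|F\|_{L^{12/7}(I)}.
\end{equation}

Since $F\lesssim1$, this gives $\mathcal S(r)\lesssim1$ for
$1\leq r\leq2$. If $r>2$, the set $A^{r/2}$ and either half of $I$
satisfy the hypotheses at scale $r/2$. Hence
$\|v\|_{L^3_IL^\infty(A^{r/2})}\lesssim\mathcal S(r/2)$, and \eqref{a8}
gives
$$
\|F\|_{L^{12/7}(I)}\leq\|F\|_{L^\infty(I)}^{1/8}\|F\|_{L^{3/2}(I)}^{7/8}
\lesssim\delta_0^{1/16}\mathcal S(r/2)^{7/4}.
$$
So there is $C_1=C_1(k,B)$ such that $\mathcal S\leq C_1$ on $[1,2]$ and
$$
\mathcal S(r)\leq C_1+C_1\delta_0^{1/16}\mathcal S(r/2)^{7/4},\qquad r>2.
$$
If $\delta_0$ is small, induction gives $\mathcal S(r)\leq2C_1$ for all
$r\geq1$.
\end{proof}

Lemma \ref{lbox} gives a bound $O(1)$ on each dyadic time interval,
which cannot be summed. We now improve it by means of \eqref{b3}. In
the rest of this section, $F_A$ refers to the bounded solution $u$.

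\begin{lemma}\label{lsum}
There are $\delta\in(0,\delta_0]$ and $r_0\geq1$, depending only on $k$
and $B$, with the following property. Let $T\geq0$, $r\geq r_0$,
$I=[T,T+r]$ and $I^*=[T,T+2r]$. If $A$ is open and $m_u\leq\delta$ on
$I^*\times A^{3r}$, then
$$
\|F_A\|_{L^{5/3}(I)}\lesssim r^{-1/2500}+\ell^2,\qquad
\ell:=\|U(t)u_+\|_{L^{10/3}_{I^*}L^\infty_z}.
$$
\end{lemma}
\begin{proof}
Lemma \ref{lbox} applies on $I^*\times A^r$, at scale $2r$. With
\eqref{a8}, it shows that $F_{A^r}$ is $O(1)$ in $L^{3/2}(I^*)$ and
$O(\delta^{1/2})$ in $L^\infty(I^*)$. Thus
\begin{equation}\label{b7}
\|F_{A^r}\|_{L^{12/7}(I^*)}\lesssim1,\qquad
\|F_{A^r}\|_{L^{5/3}(I^*)}\lesssim\delta^{1/20}.
\end{equation}
Put $S=r^{1/2}$ and $L=r^{3/4}$. Choose a dyadic $N_0\sim r^{1/500}$,
and let $P=\sum_{N\leq N_0}P_N$. For integers $0\leq n\leq r^{1/4}$, set
$$
I_n=[T,T+r+nL],\qquad A_n=A^{nL}\ \ (A_0=A),\qquad a_n=\|F_{A_n}\|_{L^{5/3}(I_n)}.
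$$

Let $n+1\leq r^{1/4}$ and $t\in I_n$. By Duhamel's formula,
\begin{equation}\label{b8}
\begin{split}
Pu(t)=PU(t)u_+&+PU(-S)\big(u(t+S)-U(t+S)u_+\big)\\
&+\int_t^{t+S}U(t-t')P\partial_xf(u(t'))\,dt'.
\end{split}
\end{equation}
The kernel $\phi$ of $P$ has $\|\phi\|_*\lesssim N_0^3$. By \eqref{b3},
the second term on the right is $O(N_0^3S^{-1/60})=O(r^{-1/500})$ at
every point.

In the integral, write $f=\chi_nf+(1-\chi_n)f$. Here $\chi_n$ has
bounded gradient, equals $1$ on $A_n^{L/2}$, and is supported in
$A_{n+1}$. Since $L\gg N_0^2S$, Lemma \ref{lphase}, rescaled to
frequency $N_0$, shows that $(1-\chi_n)f$ contributes $O(r^{-1})$ on
$A_n$. Let $\mathcal N$ be the contribution of $\chi_nf$. By \eqref{a2},
$$
\|\mathcal N(t)\|_{L^\infty}\lesssim\big(K*(\mathbf 1_{I_{n+1}}F_{A_{n+1}})\big)(t).
$$
Young's inequality, \eqref{a3} and \eqref{b7} then give
$$
\|\mathcal N\|_{L^3_{I_n}L^\infty_z}\lesssim1,\qquad
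\|\mathcal N\|_{L^{10/3}_{I_n}L^\infty_z}\lesssim a_{n+1}.
$$

We have shown that $\mathcal R=Pu-PU(t)u_+-\mathcal N$ is
$O(r^{-1/500})$ on $I_n\times A_n$. Each of its three terms is $O(1)$
in $L^3_{I_n}L^\infty(A_n)$, by \eqref{b5}, \eqref{a4} and the last
display. So \eqref{interp} gives
$$
\|\mathcal R\|_{L^{10/3}_{I_n}L^\infty(A_n)}\lesssim r^{-1/5000}.
$$
For the high frequencies, \eqref{b5}, \eqref{interp} and the bound
$\|P_Nu\|_{L^\infty}\lesssim1$ give
$$
\|u-Pu\|_{L^{10/3}_{I_n}L^\infty(A_n)}\lesssim\sum_{N>N_0}N^{-9/40}\lesssim r^{-1/5000}.
$$
By \eqref{a8}, we conclude that
$$
a_n\lesssim\|u\|_{L^{10/3}_{I_n}L^\infty(A_n)}^2\lesssim\ell^2+r^{-1/2500}+a_{n+1}^2.
$$
Since $a_{n+1}\lesssim\delta^{1/20}$ by \eqref{b7}, we may fix $\delta$
so small that
$$
a_n\leq C(\ell^2+r^{-1/2500})+\tfrac12a_{n+1}.
$$
Iterating this $\lfloor r^{1/4}\rfloor$ times proves the lemma.
\end{proof}

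The number $\delta$ is fixed for the rest of the paper.

\begin{proposition}\label{phalf}
Let $e$ be a unit vector and $\sigma\in\rr$. Assume that
$m_u(t,z)\leq\delta$ whenever $t$ is large and $e\cdot z\geq\sigma t$.
Then, for all $\sigma'>\sigma$ and $0\leq s<1$,
$$
\lim_{t\to\infty}\|u(t)-U(t)u_+\|_{H^s(e\cdot z>\sigma't)}=0.
$$
\end{proposition}
\begin{proof}
The function $u(t)-U(t)u_+$ is bounded in $H^1$. After multiplying by a
cutoff and interpolating, it is enough to treat $s=0$. Write
$\sigma'=\sigma+4\ep$. In this proof, constants may depend on $\sigma$
and $\ep$.

\emph{Step 1. A global bound.} We claim that
\begin{equation}\label{b9}
H(t):=\int_{e\cdot z>(\sigma+\ep)t}|u(t)|^{k+1}\,dz\ \in\ L^{5/3}(0,\infty).
\end{equation}
For large $T$, take $r=\theta T$ and
$A=\{e\cdot z>(\sigma+\ep/2)T\}$. If $\theta=\theta(\sigma,\ep)>0$ is
small, the hypotheses of Lemma \ref{lsum} hold, and $H\leq F_A$ on
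$[T,T+r]$. Apply that lemma with $T=T_j=(1+\theta)^j$. The intervals
$I^*$ have bounded overlap, so for large $j_0$,
$$
\int_{T_{j_0}}^\infty H^{5/3}\,dt\lesssim\sum_{j\geq j_0}T_j^{-1/1500}
+\|U(t)u_+\|_{L^{10/3}_tL^\infty_z}^{10/3}.
$$
This is finite by \eqref{a4}. Since $H$ is bounded, \eqref{b9} follows.

\emph{Step 2. Incoming and outgoing waves.} Fix a dyadic $N$, on which
constants may now depend. Write the symbol of $\sum_{M\leq N}P_M$ as
$p_++p_-$, where $p_\pm\in C_c^\infty$ are real and even, and
$$
e\cdot\bv\geq\sigma+2\ep\ \text{ on }\supp p_+,\qquad
e\cdot\bv\leq\sigma+3\ep\ \text{ on }\supp p_-.
$$
Let $t\geq1$, and let $g$ be real, supported in
$\{e\cdot z\geq(\sigma+4\ep)t\}$, with $\|g\|_{L^2}\leq1$. Put
$$
\Phi_\pm(t')=U(t'-t)p_\pm(D)g,\qquad
\Omega(t')=\{z:\ e\cdot z\leq(\sigma+\ep)t'+\ep t/2\}.
$$
Let $z\in\Omega(t')$, $z'\in\supp g$ and $\zeta\in\supp p_\pm$. Take
$t'\geq t$ for the sign $+$, and $0\leq t'\leq t$ for the sign $-$. In
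both cases,
$$
e\cdot\big(z-z'-(t'-t)\bv(\zeta)\big)\leq-\tfrac\ep2\max\{t,t'\}.
$$
Lemma \ref{lphase} and Young's inequality give, in these ranges of $t'$,
\begin{equation}\label{b10}
\|\Phi_\pm(t')\|_{L^2(\Omega(t'))}+\|\partial_x\Phi_\pm(t')\|_{L^2(\Omega(t'))}
\lesssim\max\{t,t'\}^{-2}.
\end{equation}
Hence, by \eqref{pair},
\begin{equation}\label{b11}
\Big|\frac{d}{dt'}\langle u(t'),\Phi_\pm(t')\rangle\Big|
\lesssim H(t')\|\partial_x\Phi_\pm(t')\|_{L^\infty}+\max\{t,t'\}^{-2}.
\end{equation}

For the sign $+$, integrate \eqref{b11} over $[t,\infty)$. As
$t'\to\infty$, Theorem \ref{weak} gives
$\langle u(t'),\Phi_+(t')\rangle\to\langle U(t)u_+,\Phi_+(t)\rangle$.
By H\"older's inequality and \eqref{a5},
$$
|\langle u(t)-U(t)u_+,\Phi_+(t)\rangle|\lesssim\|H\|_{L^{5/3}(t,\infty)}+t^{-1}.
$$
For the sign $-$, fix $T$ and integrate over $[T,t]$. Use \eqref{b10} at
$t'=T$, and also at $t'=0$ to bound
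$\langle U(t)u_+,\Phi_-(t)\rangle=\langle u_+,\Phi_-(0)\rangle$. This gives
\begin{equation*}
\begin{split}
|\langle u(t)-U(t)u_+,\Phi_-(t)\rangle|\lesssim{}&\|H\|_{L^{5/3}(T,\infty)}+t^{-1}\\
&+\|u(T)\|_{L^2(\rr^2\setminus\Omega(T))}+\|u_+\|_{L^2(\rr^2\setminus\Omega(0))}.
\end{split}
\end{equation*}
The last two terms tend to zero as $t\to\infty$. All the bounds are
uniform in $g$. Letting $t\to\infty$ and then $T\to\infty$, we see that
$\sum_{M\leq N}P_M(u(t)-U(t)u_+)$ tends to zero in
$L^2(e\cdot z>\sigma't)$. The frequencies above $N$ contribute at most
$CB/N$, with $C$ absolute. Since $N$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
Choose $\sigma<\sigma''<\sigma'$. By H\"older's inequality,
$m_u(t,z)\to0$ uniformly for $e\cdot z\geq\sigma''t$. Apply Proposition
\ref{phalf} with $\sigma''$ in place of $\sigma$.
\end{proof}

\section{Confinement to the axis for odd $k$}\label{odd}

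This section is devoted to Theorem \ref{main}. We call $(t,z)$ a
\emph{concentration point} of a $B$-solution $v$ if
$m_v(t,z)\geq\delta$. In view of Proposition \ref{phalf}, our task is
to show that the concentration points of $u$ satisfy $y=o(t)$.

\subsection{Auxiliary results}

The first lemma says that concentration cannot reappear out of
radiation at late times.

\begin{lemma}\label{lparent}
There is $R\geq1$, depending on $u$, such that for every concentration
point $(t,z)$ of $u$ with $t\geq R$ there is another one, $(t',z')$,
with $1\leq t-t'\leq R$ and $|z-z'|\leq R$.
\end{lemma}
\begin{proof}
Otherwise, for each $n$ there is a concentration point $(t_n,z_n)$ with
$t_n\geq n$, and none with $1\leq t_n-t\leq n$ and $|z-z_n|\leq n$. A
subsequence of $u(t_n+\cdot,z_n+\cdot)$ converges to a limit solution
$v$. It satisfies $m_v(0,0)\geq\delta$, and $m_v(t,z)\leq\delta$ for
all $t\leq-1$ and $z\in\rr^2$.

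Lemma \ref{lbox}, with $A=\rr^2$ and $r$ arbitrarily large, gives
$v\in L^3((-\infty,-1];L^\infty)$. Since
$\|f(v)\|_{L^2}\lesssim\|v\|_{L^\infty}^3\|v\|_{L^{2k-4}}^{k-2}$, we get
$f(v)\in L^1((-\infty,-1];L^2)$. By Duhamel's formula and Theorem
\ref{weak},
$$
\|v(t)\|_{H^{-1}}\leq\int_{-\infty}^t\|f(v(t'))\|_{L^2}\,dt'\longrightarrow0
\qquad\text{as }t\to-\infty.
$$
Interpolating with the $H^1$ bound, $\|v(t)\|_{L^2}\to0$. Conservation
of mass then gives $v=0$, a contradiction.
\end{proof}

By \eqref{a6}, there is $R'=R'(R,k,B)$ such that, whenever $(t_0,z_0)$
is a concentration point of a $B$-solution $v$,
\begin{equation}\label{c1}
\int_{|z-z_0|<R'}v(t)^2\,dz\geq\frac{\delta^2}{2}\qquad\text{for }|t-t_0|\leq R.
\end{equation}

Next we show that transverse drift, if present, survives in a limit
solution whose entire mass moves with a single velocity.

\begin{lemma}\label{lerg}
Suppose that $u$ has concentration points $(t_n,x_n,y_n)$ with
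$t_n\to\infty$ and $|y_n|\geq\ep t_n$, for some $\ep>0$. Then there are
a limit solution $v$ and a vector $\bc=(c_1,c_2)$, with $c_2\neq0$,
such that
\begin{equation}\label{c2}
\lim_{|t|\to\infty}\int_{|z-\bc t|\geq\theta|t|}v(t)^2\,dz=0
\qquad\text{for every }\theta>0,
\end{equation}
and
\begin{equation}\label{c3}
\inf_{t\in\rr}\int_{\rr^2}|v(t)|^{k+1}\,dz>0.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1. Chains.} Let $D=[1,R]\times\{|z|\leq R\}$. For each $n$,
iterating Lemma \ref{lparent} gives concentration points
$q_0,\dots,q_N$ of $u$, with $N=N_n$, such that $q_{j+1}-q_j\in D$. The
last one is $(t_n,x_n,y_n)$, and the time of the first lies in $[0,R)$.
Clearly $N\to\infty$ and $N\leq t_n$. Since $u([0,R])$ is compact in
$L^2$, the points $q_0$ stay in a bounded set. So, writing $y(q)$ for
the last coordinate of $q$, we have for large $n$
\begin{equation}\label{c4}
|y(q_N)-y(q_0)|\geq\ep N/2.
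\end{equation}

\emph{Step 2. An invariant measure.} Extend $u$ by $u(t)=u_0$ for
$t<0$. Let $\mathcal Y$ be the set of maps $v:\rr\to H^1$ with
$\|v(t)\|_{H^1}\leq B$ and $\|v(t)-v(t')\|_{H^{-2}}\leq C_0|t-t'|$,
where $C_0$ is large enough that $u\in\mathcal Y$. With the topology of
$C_{loc}(\rr;L^2_{loc})$, it is a compact metrizable space, on which
the space-time translations act continuously. On the compact space
$\mathcal Z=\mathcal Y\times D^{\zz}$, consider the homeomorphism
$$
\Theta\big(v,(d_j)_{j\in\zz}\big)=\big(v(d_0+\cdot),(d_{j+1})_{j\in\zz}\big).
$$
Let $X_n=(u(q_0+\cdot),(d_j))\in\mathcal Z$, where $d_j=q_{j+1}-q_j$
for $0\leq j<N$, and the other $d_j\in D$ are arbitrary. Let $\nu_n$ be
the uniform probability measure on the family $\Theta^jX_n$,
$\sqrt N\leq j\leq N$. Along a subsequence, $\nu_n$ converges weakly to
a $\Theta$-invariant probability measure $\nu$. By \eqref{c4},
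$$
\int y(d_0)\,d\nu\neq0.
$$
The first component of each point of $\supp\nu$ is a limit of
translates $u(q_j+\cdot)$ with $\sqrt N\leq j\leq N$. It is therefore a
limit solution with a concentration point at the origin. Passing to an
ergodic component, we may assume that $\nu$ is ergodic and keeps these
properties.

\emph{Step 3. A typical point.} For $(v,(d_j))\in\supp\nu$, define
$p_j=(\tau_j,w_j)\in\rr\times\rr^2$ by $p_0=0$ and $p_{j+1}-p_j=d_j$.
Every $p_j$ is a concentration point of $v$, because $\supp\nu$ is
invariant. Since $\tau_{j+1}-\tau_j\leq R$, \eqref{c3} follows from
\eqref{c1} and H\"older's inequality.

For each integer $l\geq1$, choose $R_l$ so large that
$$
G_l=\Big\{(v,(d_j)):\ \int_{|z|\geq R_l}v(0)^2\,dz\leq1/l\Big\}
$$
has positive measure. Write $\int d_0\,d\nu=\bar\tau(1,\bc)$, so that
$\bar\tau\geq1$ and $c_2\neq0$. By Birkhoff's theorem for $\Theta$ and
$\Theta^{-1}$, we can pick a point $X=(v,(d_j))\in\supp\nu$ with two
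properties. First, $p_j/j\to\bar\tau(1,\bc)$ as $j\to\pm\infty$.
Second, for each $l$, the indices $j$ with $\Theta^jX\in G_l$ have
density $\nu(G_l)>0$ in both directions. Consecutive such indices then
have ratio tending to $1$.

Fix $l$. For each $t$ we can thus find $j$ with $\Theta^jX\in G_l$ and
$$
|\tau_j-t|+|w_j-\bc t|=o(|t|)\qquad\text{as }|t|\to\infty.
$$
Apply \eqref{a6} between the times $t$ and $\tau_j$, with
$A=\{|z-\bc t|\geq\theta|t|\}$ and $r=\theta|t|/2$. For large $|t|$, the
set $A^r$ is contained in $\{|z-w_j|\geq R_l\}$. So the integral in
\eqref{c2} is at most $1/l+o(1)$. Since $l$ is arbitrary, \eqref{c2}
holds.
\end{proof}

The parity of $k$ enters only in the next lemma.

\begin{lemma}\label{lwake}
If $k\geq3$ is odd, no limit solution satisfies \eqref{c2} and
\eqref{c3} with $c_2\neq0$.
\end{lemma}
\begin{proof}
Suppose that $v$ does. Constants may now depend on $\bc$. Since $k$ is
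odd, $f(v)\geq0$. By \eqref{c3},
$$
0<c_0\leq\mathcal F(t):=\int f(v(t))\,dz\leq C.
$$
Choose a real Schwartz function $\chi$ with $\chi(0)=1$ and
$\widehat\chi$ compactly supported, and set
$$
\phi(z)=\Big(x-\frac{c_1}{c_2}\,y\Big)\chi(z)^2,\qquad\psi=\phi_x.
$$
The first factor of $\phi$ vanishes on the line $\rr\bc$, so
\begin{equation}\label{c5}
\psi(\tau\bc)=\chi(\tau\bc)^2\geq0,\qquad\tau\in\rr.
\end{equation}
For large $T$, let $\phi_T=\phi(\cdot/T)$ and
$$
\Psi_T(t,z)=\partial_xU(t)\phi_T(z)=T^{-1}\big(U(t/T^3)\psi\big)(z/T).
$$
By \eqref{pair} and Theorem \ref{weak},
\begin{equation}\label{c6}
\lim_{S\to\infty}\int_{-S}^{S}\int f(v)\Psi_T\,dzdt
=\lim_{S\to\infty}\Big[\langle v(t),U(t)\phi_T\rangle\Big]_{t=-S}^{t=S}=0.
\end{equation}
Fix $L\geq1$. We split this integral into three parts and let
$T\to\infty$.

\emph{The times $|t|\leq LT$.} Here
$T\Psi_T(t,z)=\psi(z/T)+O(L/T^2)$, uniformly in $z$. Moreover,
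$$
\int_{|z-\bc t|\geq\theta|t|}f(v(t))\,dz\lesssim
\|v(t)\|_{L^2(|z-\bc t|\geq\theta|t|)}\longrightarrow0
$$
for each $\theta>0$, by \eqref{c2}. As $\psi$ is bounded and Lipschitz,
for each $\tau\neq0$ we get
$$
\int f(v(T\tau,z))\,\psi(z/T)\,dz-\mathcal F(T\tau)\psi(\tau\bc)\longrightarrow0.
$$
By dominated convergence and \eqref{c5},
\begin{equation}\label{c7}
\liminf_{T\to\infty}\int_{|t|\leq LT}\int f(v)\Psi_T\,dzdt
\geq c_0\int_{-1}^1\chi(\tau\bc)^2\,d\tau=:c_*>0.
\end{equation}

\emph{The region $|t|>LT$, $|z|\geq|\bc||t|/2$.} Here
$|z/T|\geq\frac12|\bc|T^2\,|t/T^3|$. For large $T$, Lemma \ref{lphase}
with $p=\widehat\psi$ therefore gives
$$
|\Psi_T(t,z)|\lesssim T^{-1}(1+|z|/T)^{-2}\lesssim T^{-1}(1+|t|/T)^{-2}.
$$
So this region contributes at most $C/L$ in absolute value, with $C$
independent of $L$ and $T$.

\emph{The region $|t|>LT$, $|z|<|\bc||t|/2$.} Let
$\mathcal B_t=\{|z|<|\bc||t|/2\}$. Fix $\theta_0>0$ small in terms of
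$|\bc|$, and for large $S$ let $I=[S,(1+\theta_0)S]$. Put
$A=\mathcal B_{(1+\theta_0)S}$ and $r=\theta_0S$. Then
$A^r\subset\{|z|<\frac34|\bc|S\}$. By \eqref{c2}, $m_v\leq\delta_0$ on
$I\times A^r$, and Lemma \ref{lbox} gives
$\|v\|_{L^3_IL^\infty(A)}\lesssim1$. Also,
$$
\int_{\mathcal B_t}f(v)\,dz\lesssim\|v\|_{L^\infty(\mathcal B_t)}^2
\|v\|_{L^2(\mathcal B_t)}\|v\|_{L^{2k-4}}^{k-2}.
$$
By H\"older's inequality in time, it follows that
$$
\int_I\int_{\mathcal B_t}f(v)\,dzdt\lesssim\gamma(S)\,S^{1/3},\qquad
\gamma(S):=\sup_{|t|\geq S}\|v(t)\|_{L^2(\mathcal B_t)}.
$$
The same holds on $-I$, and $\gamma(S)\to0$ by \eqref{c2}. By
\eqref{a1}, $|\Psi_T|\lesssim T^{-1}(1+|t|/T^3)^{-2/3}$. Summing over
$S=(1+\theta_0)^jLT$, $j\geq0$, we bound the contribution of this
region by
$$
C\gamma(LT)\sum_S\Big(\frac{S}{T^3}\Big)^{1/3}\Big(1+\frac{S}{T^3}\Big)^{-2/3}
\lesssim\gamma(LT)\longrightarrow0.
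$$

Combining the three parts with \eqref{c6}, we obtain $c_*\leq C/L$.
This is false for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_+$ be given by Theorem \ref{weak}, and fix $\ep>0$. By Lemmas
\ref{lerg} and \ref{lwake}, $u$ has no concentration point with
$|y|\geq\ep t/2$ and $t$ large. By \eqref{a6},
$$
\int_{|z|\geq Vt/4}u(t)^2\,dz\leq\int_{|z|\geq Vt/8}u_0^2\,dz+\frac CV
$$
for large $t$. If $V=V(k,B)$ is large enough, there is therefore no
concentration point with $|z|\geq Vt/2$ and $t$ large.

Apply Proposition \ref{phalf} with $e=(0,\pm1)$ and $\sigma=\ep/2$, and
with $e=(\pm1,0)$ and $\sigma=V/2$. It shows that $u(t)-U(t)u_+\to0$ in
$L^2$ outside the rectangle $\{|x|\leq3Vt/4,\ |y|\leq3\ep t/4\}$.
Multiplying by a cutoff and interpolating with \eqref{bound}, we obtain
\eqref{conv}. Conservation of mass and the weak convergence of
$U(-t)u(t)$ give
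$$
\|u(t)-U(t)u_+\|_{L^2}^2\longrightarrow I_1(u_0)-I_1(u_+),
$$
and \eqref{defect} follows.

It remains to prove the alternative. Suppose that $u$ has no
concentration point at large times. Proposition \ref{phalf}, with
$e=(\pm1,0)$ and $\sigma=-1$, gives convergence in $L^2(\rr^2)$, and
hence (i). Suppose instead that there are concentration points at
arbitrarily large times. By iterating Lemma \ref{lparent}, we see that
every $t\geq R$ is within $R$ of the time of a concentration point. Let
$z(t)$ be the position of that point. Then $y(t)=o(t)$ by the first
paragraph, and \eqref{c1} gives (ii). Finally, (i) and (ii) exclude each
other. Indeed, by \eqref{a1} and density, the mass of a free wave in
discs of fixed radius tends to zero uniformly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CMPS} R. C\^ote, C. Mu\~noz, D. Pilod, and G. Simpson,
Asymptotic stability of high-dimensional Zakharov-Kuznetsov solitons,
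\textit{Arch. Ration. Mech. Anal.} {\bf 220} (2016), 639--710.

\bibitem{Do} B. Dodson, Global well-posedness and scattering for the
defocusing, mass-critical generalized KdV equation, arXiv:1304.8025.

\bibitem{En} V. Enss, Asymptotic completeness for quantum mechanical
potential scattering I, \textit{Comm. Math. Phys.} {\bf 61} (1978),
285--291.

\bibitem{FLP} L. G. Farah, F. Linares, and A. Pastor, A note on the 2D
generalized Zakharov-Kuznetsov equation: local, global, and scattering
results, arXiv:1108.3714.

\bibitem{FLPV} L. G. Farah, F. Linares, A. Pastor, and N. Visciglia,
Large data scattering for the defocusing supercritical generalized KdV
equation, arXiv:1707.03455.

\bibitem{Gr} A. Gr\"unrock, On the generalized Zakharov-Kuznetsov
equation at critical regularity, arXiv:1509.09146.

\bibitem{GH} A. Gr\"unrock and S. Herr, The Fourier restriction norm
method for the Zakharov-Kuznetsov equation, \textit{Discrete Contin.
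Dyn. Syst.} {\bf 34} (2014), 2061--2068.

\bibitem{KK} C. E. Kenig and K. D. Koenig, On the local well-posedness
of the Benjamin-Ono and modified Benjamin-Ono equations, \textit{Math.
Res. Lett.} {\bf 10} (2003), 879--895.

\bibitem{KT} H. Koch and N. Tzvetkov, On the local well-posedness of the
Benjamin-Ono equation in $H^s(\rr)$, \textit{Int. Math. Res. Not.}
(2003), 1449--1464.

\bibitem{LP} F. Linares and A. Pastor, Local and global well-posedness
for the 2D generalized Zakharov-Kuznetsov equation, \textit{J. Funct.
Anal.} {\bf 260} (2011), 1060--1085.

\bibitem{MMPP} A. M\'endez, C. Mu\~noz, F. Poblete, and J. C. Pozo, On
local energy decay for large solutions of the Zakharov-Kuznetsov
equation, arXiv:2007.04918.

\bibitem{MP} C. Mu\~noz and G. Ponce, Breathers and the dynamics of
solutions in KdV type equations, \textit{Comm. Math. Phys.} {\bf 367}
(2019), 581--598.

\bibitem{RV} F. Ribaud and S. Vento, A note on the Cauchy problem for
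the 2D generalized Zakharov-Kuznetsov equations, arXiv:1111.4384.

\bibitem{SW} A. Soffer and X. Wu, On the large time asymptotics of
Schr\"odinger type equations with general data, preprint, 2022.

\bibitem{Ta1} T. Tao, A (concentration-)compact attractor for
high-dimensional non-linear Schr\"odinger equations, \textit{Dyn.
Partial Differ. Equ.} {\bf 4} (2007), 1--53.

\bibitem{Ta2} T. Tao, Two remarks on the generalised Korteweg-de Vries
equation, \textit{Discrete Contin. Dyn. Syst.} {\bf 18} (2007), 1--14.

\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov, On three-dimensional
solitons, \textit{Sov. Phys. JETP} {\bf 39} (1974), 285--286.

\bibitem{ZLL} L. Zhang, B. Liu, and X. Li, Dynamics at and below the
ground-state mass for the focusing mass-critical gKdV equation,
arXiv:2612.38846.

\bibitem{A1} \textit{Scattering and soliton resolution for the
$L^2$-critical gKdV equation below and near the ground-state mass},
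preprint, arXiv:2612.48745.

\bibitem{A2} \textit{Scattering for the focusing generalized Korteweg-de
Vries equation}, preprint, arXiv:2612.35198.

\end{thebibliography}
\end{document}
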